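\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Odd spin curves of genus $10$ have a rational moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sS}{\mathcal S}
\newcommand{\sU}{\mathcal U}
\newcommand{\mC}{\mathbb C}
\newcommand{\mP}{\mathbb P}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\SL}{\mathrm{SL}}
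\newcommand{\Sk}{\mathrm{Sk}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A general odd spin curve of genus $10$ can be recovered from a
$9\times 9$ skew-symmetric matrix of residues. From this and two
birational transformations of the space of such matrices, we deduce that
the moduli space $\sS^-_{10}$ is birational to $\mP^{27}$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties below are defined over the field $\mC$.

Let $C$ be a smooth projective curve of genus $g$. A \emph{theta
characteristic} on $C$ is a line bundle $\theta$ with
$\theta^{\otimes 2}\simeq K_C$, and the pair $(C,\theta)$ is then called a
\emph{spin curve}. Its parity is that of $h^0(C,\theta)$. Even and odd spin
curves have irreducible moduli spaces $\sS^+_g$ and $\sS^-_g$, both finite
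over the moduli space $\sM_g$ of curves \cite{Co}.

The Kodaira dimensions of these spaces have been determined by Farkas and
Verra. The even space is uniruled for $g\leq 7$, has Kodaira dimension zero
for $g=8$, and is of general type for $g\geq 9$ \cite{F,FV1}. The odd space
is uniruled for $g\leq 11$ and of general type for $g\geq 12$ \cite{FV2}.
Much less is known about parametrizations in the uniruled range. The space
$\sS^+_3$ is rational by \cite{DK} and \cite{Ka}, and Takagi and Zucconi
\cite{TZ} proved that $\sS^+_4$ is rational by studying sextic rational
curves on the quintic del Pezzo threefold. On the odd side, Farkas and Verra
proved unirationality for $g\leq 8$ in \cite{FV2}, and recently for $g=9$ in
\cite{FV3}. Their constructions rest on Mukai's presentation of a general
canonical curve as a linear section of a fixed variety. There is no such
presentation in genus $10$, and as far as we know the literature contains
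nothing stronger than uniruledness for $\sS^-_{10}$.

A substitute for Mukai's presentation was found by R\'ios Ortiz. Continuing
the study of self-associated sets of points in \cite{EP,P,St}, he showed in
\cite{RO1} that a general self-associated set of $18$ points in $\mP^8$ is a
hyperplane section of a canonical curve of genus $10$, which is unique up to
projective equivalence. He deduced in \cite{RO2} that
$\sM_{10}\times\mP^{99}$ is rational. Whether $\sM_{10}$ itself is rational
is an open problem. We show that for the odd spin cover of $\sM_{10}$ no
auxiliary factor is needed.

\begin{thm}\label{main}
The moduli space $\sS^-_{10}$ is rational.
\end{thm}

The proof occupies three sections. In Section~\ref{sec:residue} we attach a
skew-symmetric matrix to an odd spin curve and recover the curve from it. In
Section~\ref{sec:bir} we construct two birational transformations, which
involve only linear algebra. In Section~\ref{sec:proof} we combine these
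results.

Here is the argument in outline. A general $(C,\theta)\in\sS^-_{10}$ carries
a holomorphic $1$-form $\omega$ with nine double zeros $p_1,\dots,p_9$,
whose sum is the divisor of $\theta$. For each $i$ there is a rational
function $f_i$ with a double pole at $p_i$, at most simple poles at the
other $p_j$, and no further poles. The numbers
\[
a_{ij}=\Res_{p_i}(f_if_j\omega)
\]
form a skew-symmetric matrix $A$. It describes the nine double points cut on
the canonical curve by the hyperplane $\omega=0$, that is, the
\emph{cluster} of $(C,\theta)$ in the terminology of \cite{FV2}. We prove
that a general skew-symmetric matrix arises in this way
(Proposition~\ref{dominant}) and determines $(C,\theta)$
(Proposition~\ref{unique}). This is the analogue for clusters of the theorem
of \cite{RO1}. That theorem concerns general, hence reduced, hyperplane
sections, so we give a separate proof based on the residue theorem. After
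normalizing $A$, we find that $\sS^-_{10}$ is birational to $\mP(L)/\fS_9$,
where $L$ is the second exterior power of the $8$-dimensional standard
representation $V$ of the symmetric group $\fS_9$.

The main difficulty is the rationality of this quotient. The representation
$L$ is irreducible, so it has no linear projection to $V$ along which one
could descend. We first use the $2$-form trick of Shepherd-Barron \cite{SB},
a variant of the double bundle method of Bogomolov and Katsylo \cite{BK}. An
element of $L$ defines an alternating form on the $27$-dimensional space $R$
of symmetric matrices with zero diagonal and zero row sums. Taking the
kernel of this form makes $\mP(L)$ birationally a $\mP^1$-bundle over
$\mP(R)$ (Proposition~\ref{link}).

The representation $R$ is again irreducible, but $\mP(R)/\fS_9$ has a
fibration which is not visible on $R$. Let $Y$ be the Grassmannian of
Lagrangian subspaces of $(\mC^2)^{\oplus 9}$, acted on by
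$G=(\SL_2)^9\rtimes\fS_9$. This action is familiar from the study of
principal minors of symmetric matrices \cite{HS}. We show that
$\mP(R)/\fS_9$ parametrizes Lagrangian subspaces with a marked line, modulo
$G$. Hence it is birational to $(Y/G)\times\mP^8$. We then exchange the
factor $\mP^8$ for $V$. A vector of $V$ defines an alternating form on each
Lagrangian subspace, and a second use of the $2$-form trick turns
$(Y\times V)/G$ into a projective bundle over $V/\fS_9\simeq\mC^8$
(Propositions~\ref{marked} and~\ref{vector}).

Two features of genus $10$ make this work. The Wahl map of a general curve
is surjective, and the number of moduli $27$ is also the number of moduli of
skew-symmetric $9\times 9$ matrices up to rescaling of the basis. Our
argument does not decide whether $\sS^-_9$ or $\sM_{10}$ is rational.

\section{The residue matrix of an odd spin curve}\label{sec:residue}

\subsection{Framed spin curves}

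Let $\sS^o\subset\sS^-_{10}$ be the set of pairs $(C,\theta)$ with the
following properties:
\begin{enumerate}
\item[(a)] $C$ is neither hyperelliptic nor trigonal, and has no non-trivial
automorphism;
\item[(b)] the Wahl map $\bigwedge^2H^0(K_C)\to H^0(K_C^{\otimes 3})$ is
surjective;
\item[(c)] $h^0(C,\theta)=1$, and the unique divisor $D\in|\theta|$ is
reduced.
\end{enumerate}
These are open conditions, and each holds for a general $(C,\theta)$. This
is classical for (a), it is the theorem of Ciliberto, Harris and Miranda
\cite{CHM} for (b), and for (c) see \cite[Introduction and Theorem
0.5]{FV2}. So $\sS^o$ is irreducible of dimension $27$.

Let $(C,\theta)\in\sS^o$, and let $p$ be one of the nine points of $D$.
Since $K_C\sim 2D$, the Riemann--Roch theorem gives
$h^0(D+p)=1+h^0(D-p)=2$. The space $H^0(\sO_C(D))$ consists of the
constants, so a non-constant function in $H^0(\sO_C(D+p))$ has a pole of
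order exactly two at $p$.

\begin{defn}
A \emph{framing} of $(C,\theta)\in\sS^o$ consists of an ordering
$p_1,\dots,p_9$ of the points of $D$, a holomorphic $1$-form $\omega$ with
divisor $2D$, and non-constant functions $f_i\in H^0(\sO_C(D+p_i))$ for
$1\leq i\leq 9$. The \emph{residue matrix} of the framed curve is
\[
A=(a_{ij}),\qquad a_{ij}=\Res_{p_i}(f_if_j\omega).
\]
We write $a_i=(a_{i1},\dots,a_{i9})$ for its $i$-th row.
\end{defn}

The form $f_if_j\omega$ has no poles outside $\{p_i,p_j\}$. By the residue
theorem, $a_{ij}+a_{ji}=0$ and $a_{ii}=0$. Thus $A$ lies in the
$36$-dimensional space $\Sk$ of skew-symmetric $9\times9$ matrices.

Let $T$ be the diagonal torus of $\mathrm{GL}_9$. The group $T\rtimes\fS_9$
of monomial matrices acts on $\Sk$ by $A\mapsto gA\,{}^tg$. Two framings of
the same spin curve differ by a permutation and a substitution
\[
\omega\mapsto\mu\omega,\qquad f_i\mapsto\lambda_if_i+c_i
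\qquad(\mu,\lambda_i\in\mC^*,\ c_i\in\mC).
\]
Since $\omega$ and $f_i\omega$ are holomorphic, this substitution replaces
$a_{ij}$ by $\mu\lambda_i\lambda_ja_{ij}$. We have therefore proved:

\begin{lem}\label{orbit}
The residue matrices of the framings of $(C,\theta)$ form exactly one orbit
of $T\rtimes\fS_9$.
\end{lem}

Framed curves are parametrized by a principal bundle $\sF\to\sS^o$ for the
group of changes of framing. It has pure dimension $27+1+18=46$, and the
residue matrix defines a morphism $\alpha\colon\sF\to\Sk$.

\subsection{Generality of the residue matrix}

The functions $1,f_1,\dots,f_9$ form a basis of $H^0(\sO_C(2D))$, as one
sees from their double poles. So a framing gives a canonical embedding
\begin{equation}\label{embedding}
(x_0:x_1:\dots:x_9)=(1:f_1:\dots:f_9)\colon\ C\hookrightarrow\mP^9 .
\end{equation}

\begin{nota}\label{expansions}
The form $f_i\omega$ does not vanish at $p_i$. Hence a unique constant
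multiple $t$ of a branch of $f_i^{-1/2}$ satisfies
$f_i\omega=(1+O(t))\,dt$. In this local parameter at $p_i$ we write
\begin{equation}\label{local}
\begin{aligned}
f_i&=\tau_i^{-1}t^{-2},\\
f_i\omega&=(1+\rho_it^2+\cdots)\,dt,\\
f_j&=a_{ij}t^{-1}+v_{ij}+w_{ij}t+\cdots\qquad(j\neq i),
\end{aligned}
\end{equation}
where $\tau_i\neq0$. The second line has no linear term because $a_{ii}=0$.
Note that $\omega=(\tau_it^2+\cdots)\,dt$.
\end{nota}

The next lemma is a standard consequence of (b); see \cite{W}. We recall
its proof.

\begin{lem}\label{normal}
The normal bundle $\sN$ of $C$ in $\mP^9$ satisfies $h^0(\sN(-1))=10$.
\end{lem}

\begin{proof}
Put $\Omega=\Omega^1_{\mP^9}|_C$ and consider the exact sequences
\begin{gather*}
0\to\sN^*(2)\to\Omega(2)\to K_C^{\otimes3}\to0,\\
0\to\Omega(2)\to H^0(K_C)\otimes K_C\to K_C^{\otimes2}\to0 .
\end{gather*}
The Wahl map factors through $H^0(\Omega(2))\to H^0(K_C^{\otimes3})$, so
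$H^1(\sN^*(2))\simeq H^1(\Omega(2))$ by (b). By Noether's theorem, the
latter space is isomorphic to $H^0(K_C)\otimes H^1(K_C)$. Serre duality
finishes the proof.
\end{proof}

\begin{prop}\label{dominant}
The morphism $\alpha$ is dominant on every irreducible component of $\sF$.
\end{prop}

\begin{proof}
Since $46-36=10$, it is enough to show that every fiber $\alpha^{-1}(A)$ has
dimension at most $10$.

Take a framed curve in this fiber. Near $p_i$, the embedding
\eqref{embedding} is given by
\[
x_0/x_i=\tau_it^2,\qquad x_j/x_i=\tau_ia_{ij}t+O(t^2)\quad(j\neq 0,i).
\]
It is an immersion, so $a_i\neq0$. The divisor $2p_i$ is mapped to the
subscheme of length two which is supported at the $i$-th coordinate point
and points towards $(0:a_{i1}:\dots:a_{i9})$. Hence the scheme
$\Gamma=C\cap\{x_0=0\}$ depends only on $A$.

The image of \eqref{embedding} determines the $p_i$ and the $f_i$, and it
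determines $\omega$ up to a scalar. The scalar is fixed by $A\neq0$. So
$\alpha^{-1}(A)$ maps injectively to the closed subscheme of the Hilbert
scheme of $\mP^9$ which parametrizes curves containing $\Gamma$. The tangent
space of this subscheme at $C$ is $H^0(\sN(-\Gamma))=H^0(\sN(-1))$, and we
conclude by Lemma~\ref{normal}.
\end{proof}

\subsection{Linear equations for the Laurent coefficients}

We apply the residue theorem once more, now to products of three of the
$f_i$.

\begin{lem}\label{cubic}
For distinct $i,j,k$ we have
\begin{multline}\label{system}
\sum_{l=1}^9\tau_l\,a_{li}a_{lj}a_{lk}
+a_{ij}(v_{ik}-v_{jk})\\
+a_{jk}(v_{ji}-v_{ki})+a_{ki}(v_{kj}-v_{ij})=0,
\end{multline}
and for distinct $i,j$ we have
\begin{equation}\label{weq}
\tau_i^{-1}(w_{ij}+\rho_ia_{ij})+2a_{ji}v_{ji}
+\sum_{l=1}^9\tau_l\,a_{li}^2a_{lj}=0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{local}, the residue of $f_if_jf_k\omega$ at $p_i$ is
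$a_{ij}v_{ik}+a_{ik}v_{ij}$, and similarly at $p_j$ and $p_k$. At any other
$p_l$ it is $\tau_la_{li}a_{lj}a_{lk}$. Adding these gives \eqref{system};
the terms with $l\in\{i,j,k\}$ in the sum vanish because $a_{ll}=0$.

In the same way, the three terms of \eqref{weq} are the residues of
$f_i^2f_j\omega$ at $p_i$, at $p_j$, and at the remaining points.
\end{proof}

For any $A\in\Sk$ we may regard \eqref{system} as a system of homogeneous
linear equations in the unknowns $\tau=(\tau_i)$ and $v=(v_{ij})_{i\neq j}$.
It has a $9$-dimensional space of \emph{trivial} solutions, given by
$\tau=0$ and $v_{ij}=c_j$.

\begin{lem}\label{cube}
For general $A\in\Sk$, the space of solutions of \eqref{system} modulo the
trivial ones has dimension at most one.
\end{lem}

\begin{proof}
By semicontinuity it suffices to find one $A$ for which every solution with
$\tau_9=0$ is trivial. Identify $1,\dots,8$ with the vertices of a cube.
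Choose $A$ so that, for $i,j\leq8$, the entry $a_{ij}$ is non-zero exactly
when $i$ and $j$ are adjacent, and so that $a_{9i}=1$.

Let $(\tau,v)$ be a solution with $\tau_9=0$. Write $\bar k$ for the vertex
opposite to $k$. After subtracting a trivial solution we may assume that
$v_{\bar kk}=0$ for all $k\leq8$. We use \eqref{system} for four kinds of
triples.

(1) The three neighbors of a vertex $l$ are pairwise non-adjacent, and $l$
is their only common neighbor in the cube. Their equation gives $\tau_l=0$.
Hence $\tau=0$.

(2) Let $j$ be a neighbor of $\bar k$. Then $k$ is adjacent to neither $j$
nor $\bar k$, and the equation of $\{\bar k,j,k\}$ reads
$a_{\bar kj}(v_{\bar kk}-v_{jk})=0$. Hence $v_{jk}=0$ for all pairs of
distinct non-adjacent vertices $j,k$.

(3) Let $i$ and $k$ be distinct neighbors of $j$. By (2), the equation of
$\{i,j,k\}$ reads $a_{ji}v_{jk}+a_{jk}v_{ji}=0$. So any two of the three
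numbers $v_{jk}/a_{jk}$, where $k$ runs over the neighbors of $j$, have sum
zero. These numbers therefore vanish, and $v_{jk}=0$ for all $j,k\leq8$.

(4) The equation of $\{i,j,9\}$ now reads
\[
a_{ij}(v_{i9}-v_{j9})+v_{9i}+v_{9j}=0 .
\]
Every vertex belongs to a set of three pairwise non-adjacent vertices, so
$v_{9i}=0$ for all $i$, as in (3). Then $v_{i9}=v_{j9}$ along every edge, so
$v_{i9}$ does not depend on $i$. The solution is trivial.
\end{proof}

\subsection{Reconstruction of the curve}

Suppose that $a_{ij}\neq0$ for all $i\neq j$. For $i<j<k$ put
\[
Q_{ijk}(x)=\frac{x_ix_j}{a_{ij}}+\frac{x_jx_k}{a_{jk}}
+\frac{x_kx_i}{a_{ki}} .
\]
We shall need the following condition on $A$.
\begin{enumerate}
\item[$(*)$] For all $m\neq n$, the two vectors $(Q_{ijk}(a_m))$ and
$(Q_{ijk}(a_n))$, indexed by the triples disjoint from $\{m,n\}$, are
linearly independent.
\end{enumerate}
It holds for general $A$. Indeed, by symmetry we may take $(m,n)=(8,9)$, and
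the minor
\[
Q_{123}(a_8)Q_{456}(a_9)-Q_{456}(a_8)Q_{123}(a_9)
\]
is a non-zero Laurent polynomial: it contains
$a_{81}a_{82}a_{94}a_{95}/(a_{12}a_{45})$ with coefficient one.

Let $\Sk^o\subset\Sk$ be the dense open set of matrices whose off-diagonal
entries are non-zero and which satisfy both $(*)$ and the conclusion of
Lemma~\ref{cube}.

\begin{prop}\label{unique}
If two framed curves have the same residue matrix $A\in\Sk^o$, then the
underlying spin curves are isomorphic.
\end{prop}

\begin{proof}
We mark the data of the second curve with a prime.

\smallskip\noindent
\textbf{Step 1.} \emph{We may assume that $(\tau,v)=(\tau',v')$.}

Both pairs are solutions of \eqref{system}, and $\tau$ and $\tau'$ are
non-zero. By Lemma~\ref{cube} there are $\lambda\in\mC^*$ and $c_j\in\mC$
with $\tau'_i=\lambda\tau_i$ and $v'_{ij}=\lambda v_{ij}+c_j$.

The substitution $f_j\mapsto\lambda f_j$, $\omega\mapsto\lambda^{-2}\omega$
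replaces each local parameter $t$ by $t/\lambda$, and so multiplies
$(\tau,v)$ by $\lambda$. The substitution $f_j\mapsto f_j+c_j$ replaces $t$
by $t+O(t^3)$, so it preserves $\tau$ and adds $c_j$ to $v_{ij}$. Neither
changes $A$. We apply them in turn to the first curve.

It now follows from \eqref{weq} that
\begin{equation}\label{wdiff}
w'_{mj}-w_{mj}=\delta_ma_{mj}\quad(j\neq m),\qquad\text{where }
\delta_m=\rho_m-\rho'_m .
\end{equation}

\smallskip\noindent
\textbf{Step 2.} \emph{The quadrics through the two curves.}

Let $Q=Q_{ijk}$ and $f=(f_1,\dots,f_9)$. We have
\[
Q(f)=f_i\Bigl(\frac{f_j}{a_{ij}}-\frac{f_k}{a_{ik}}\Bigr)
+\frac{f_jf_k}{a_{jk}},
\]
and the expression in parentheses is regular at $p_i$. So $Q(f)$ has at most
a double pole at $p_i$, and the coefficient of $t^{-2}$ is
\[
\tau_i^{-1}\Bigl(\frac{v_{ij}}{a_{ij}}-\frac{v_{ik}}{a_{ik}}\Bigr)
+\frac{a_{ij}a_{ik}}{a_{jk}} .
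\]
The same holds at $p_j$ and $p_k$ after a cyclic permutation of the indices.
At any other $p_m$ the expansion of $Q(f)$ begins with $Q(a_m)t^{-2}$.
Therefore $Q(f)\in H^0(\sO_C(2D))$, and we can write
\begin{equation}\label{quadric}
Q(f)=b_0+\sum_{l=1}^9b_lf_l .
\end{equation}
For $l\geq1$, the number $b_l$ is $\tau_l$ times the coefficient of $t^{-2}$
at $p_l$. It depends only on $(A,\tau,v)$, so $b_l=b'_l$.

\smallskip\noindent
\textbf{Step 3.} \emph{We also have $b_0=b'_0$.}

Let $B$ be the symmetric bilinear form with $B(x,x)=Q(x)$. Take
$m\notin\{i,j,k\}$, and put $v_m=(v_{ml})_{l\neq m}$ and
$w_m=(w_{ml})_{l\neq m}$. Comparing constant terms at $p_m$ in
\eqref{quadric}, we get
\[
Q(v_m)+2B(a_m,w_m)=b_0+\sum_{l\neq m}b_lv_{ml} .
\]
Subtracting this from the same equation for the second curve and using
\eqref{wdiff}, we obtain
\begin{equation}\label{bdiff}
b'_0-b_0=2\delta_mQ_{ijk}(a_m).
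\end{equation}
The left side does not depend on $m$. So for $m\neq n$ we have
$\delta_mQ_{ijk}(a_m)=\delta_nQ_{ijk}(a_n)$ for all triples disjoint from
$\{m,n\}$. By $(*)$, all $\delta_m$ vanish, and \eqref{bdiff} gives
$b_0=b'_0$ for every triple.

\smallskip\noindent
\textbf{Step 4.} \emph{Conclusion.}

For each triple, the quadric $Q_{ijk}(x)-x_0\sum_{l=0}^9b_lx_l$ vanishes on
both canonical curves \eqref{embedding}. The $28$ quadrics with $i=1$ are
linearly independent, since $x_jx_k$ occurs in only one of them. By
Noether's theorem a canonical curve of genus $10$ lies on exactly $55-27=28$
independent quadrics. By (a) and the Enriques--Babbage theorem it is their
intersection \cite[Chapter III]{ACGH}. Hence $C=C'$ in $\mP^9$. The divisors
$D$ and $D'$ consist of the same nine coordinate points, so
$\theta\simeq\theta'$.
\end{proof}

\section{Two birational transformations}\label{sec:bir}

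This section is independent of the preceding one. Besides the general facts
in Subsection~\ref{sub:quot}, what we shall use from it are
Propositions~\ref{link}, \ref{marked}, \ref{vector} and~\ref{free}.

\subsection{Rational quotients}\label{sub:quot}

We write $\sim$ for birational equivalence, and $\mP(E)$ for the space of
lines in a vector space or vector bundle $E$. If a linear algebraic group
$G$ acts on an irreducible variety $Z$, then $Z/G$ denotes any variety with
function field $\mC(Z)^G$. By Rosenlicht's theorem, rational invariants
separate the orbits in a dense invariant open subset. The action is
\emph{generically free} if a general point has trivial stabilizer. For the
next two standard lemmas see \cite[\S3]{CS} or \cite[Chapter 1]{Bo}.

\begin{lem}[slice lemma]\label{slice}
Let $Z\to G/H$ be an equivariant morphism whose fiber $F$ over the base
point is irreducible. Then $Z/G\sim F/H$.
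\end{lem}

\begin{lem}[no-name lemma]\label{noname}
Suppose that $G$ acts generically freely on $Z$, and let $\sE$ be a
$G$-linearized vector bundle of rank $r$ on $Z$. Then
$\sE/G\sim(Z/G)\times\mC^r$ and $\mP(\sE)/G\sim(Z/G)\times\mP^{r-1}$.
\end{lem}

\begin{nota}
We equip $\mC^9$ with the form $x\cdot y=\sum x_iy_i$, the coordinatewise
product $xy$, and the permutation action of $\fS_9$. Let
$\one=(1,\dots,1)$ and $V=\one^\perp$, and let $\pi$ be the orthogonal
projection onto $V$. We put
\begin{align*}
L&=\{A\in\Sk\mid A\one=0\},\\
\Sym(V)&=\{s\mid s\text{ is a symmetric $9\times9$ matrix with }s\one=0\},\\
R&=\{s\in\Sym(V)\mid s_{11}=\dots=s_{99}=0\},\\
\Delta&=\{\pi d\pi\mid d\text{ is a diagonal matrix}\}.
\end{align*}
We regard the elements of $L$ and of $\Sym(V)$ as skew-adjoint and
self-adjoint operators on $V$. These spaces have dimensions $28$ and $36$.
\end{nota}

For $s\in\Sym(V)$ we have $\tr(s\pi d\pi)=\sum s_{ii}d_{ii}$. So $R$ is the
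orthogonal complement of $\Delta$ for the trace form. This form is positive
definite on real symmetric matrices, whence
\begin{equation}\label{splitting}
\Sym(V)=R\oplus\Delta .
\end{equation}

\subsection{A $\mP^1$-bundle over $\mP(R)$}

For $A\in L$, define a bilinear form on $R$ by
\[
\beta_A(s,s')=\tr\bigl([A,s]\,s'\bigr)=\tr\bigl(A\,[s,s']\bigr).
\]
It is alternating. Since $[A,s]\in\Sym(V)$, we have
\begin{equation}\label{incidence}
s\in\ker\beta_A\iff[A,s]\in\Delta .
\end{equation}
For $s\in R$ we put $K_s=\{A\in L\mid[A,s]\in\Delta\}$.

It is convenient to compute in the Fourier basis. Let $\zeta$ be a primitive
ninth root of unity and $\chi_a=(\zeta^{aj})_{1\leq j\leq9}$. Then
$\chi_1,\dots,\chi_8$ is a basis of $V$, and $\chi_a\cdot\chi_b$ equals $9$
if $a+b=9$ and $0$ otherwise. For $|m|\leq7$, a \emph{shift of degree $m$}
is an operator on $V$ which sends $\chi_a$ to $u_a\chi_{a+m}$ when
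$1\leq a+m\leq8$, and to zero otherwise. We denote it by $[\,\cdots]_m$,
listing its $8-|m|$ \emph{weights} $u_a$ in order of increasing $a$. Every
operator on $V$ is uniquely a sum of shifts of distinct degrees, and taking
the adjoint of a shift reverses the list of its weights.

For $r\in\mZ/9$, let $N_r$ be the sum of the shifts of degrees congruent to
$r$ modulo $9$ with all weights equal to $1$. Then $N_r=\pi d\pi$, where $d$
is multiplication by $\chi_r$. So the nine operators $N_r$ form a basis of
$\Delta$. For any operator $M$, the number $\tr(MN_{-r})$ is the sum of all
weights of $M$ in degrees congruent to $r$. Consequently
\[
R=\bigoplus_{r\in\mZ/9}R_r,
\]
where $R_r$ consists of the sums of shifts of degrees congruent to $r$ whose
lists of weights are palindromes, with the total of all weights equal to
zero. Counting parameters, we find $\dim R_r=3$ for every $r$. In particular
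$\dim R=27$.

\begin{lem}\label{example}
Let
\[
A_0=[2,4,-1,1,-4,-2]_{-2}\in L,\qquad s_0=[1,1,1,-6,1,1,1]_1\in R_1 .
\]
Then $\ker\beta_{A_0}=\mC s_0$ and $\dim K_{s_0}\leq2$.
\end{lem}

\begin{proof}
The form $\beta_{A_0}$ pairs $R_r$ non-trivially only with $R_{2-r}$. All
$R_r$ have the same dimension, so for the first assertion it suffices to
show that the kernel meets $R_1$ in $\mC s_0$ and meets $R_2,R_3,R_4,R_5$ in
zero.

By \eqref{incidence}, an element $s\in R_r$ lies in the kernel if and only
if $[A_0,s]$ is a multiple of $N_{r-2}$, that is, all its weights in degrees
congruent to $r-2$ are equal. These weights are listed below, without the
repetitions forced by self-adjointness.
\[
\small
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
r& s&\text{weights of }[A_0,s]\\ \hline
1&[b_1,b_2,b_3,b_4,b_3,b_2,b_1]_1
 &2b_2,\ 4b_3-2b_1,\ -4b_2-b_4,\ 2b_3\\
2&[b_1,b_2,b_3,b_3,b_2,b_1]_2+[c_1]_{-7}
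 &2b_1,\ 4b_2,\ -2b_1-b_3,\ b_3-4b_2\\
3&[b_1,b_2,b_3,b_2,b_1]_3+[c_1,c_1]_{-6}
 &4b_1,\ -b_2,\ b_3-2b_1,\ -8b_2\\
4&[b_1,b_2,b_2,b_1]_4+[c_1,c_2,c_1]_{-5}
 &-b_1,\ b_2,\ -2b_1-4b_2,\ 4c_1\\
5&[b_1,b_2,b_1]_5+[c_1,c_2,c_2,c_1]_{-4}
 &b_1,\ -4b_2,\ -4b_1,\ 4c_1+2c_2
\end{array}
\]
Suppose that the four weights in a row have a common value $\gamma$.

For $r=1$ this is equivalent to $b_1=b_2=b_3=\gamma/2$ and $b_4=-3\gamma$,
so the solutions are exactly the multiples of $s_0$.

In each of the other rows, $\gamma=0$. For $r=2$ the four weights have sum
zero. For $r=3$ we have $-b_2=-8b_2$. For $r=4$ the first three weights give
$\gamma=2\gamma-4\gamma$. For $r=5$ we have $b_1=-4b_1$. It follows in each
case that all $b_i$ vanish. The total weight of $s$ is zero, which gives
$c_1=0$ for $r=2,3$. For $r=4$ we get $4c_1=2c_1+c_2=0$, and for $r=5$ we
get $4c_1+2c_2=2c_1+2c_2=0$. So $s=0$ in these four cases, and
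$\ker\beta_{A_0}=\mC s_0$.

The operator $s_0$ is nilpotent with a single Jordan block. An operator
commuting with it is therefore a polynomial in $s_0$, and is self-adjoint.
Hence $A\mapsto[A,s_0]$ is injective on $L$. Let $A\in K_{s_0}$ and write
$[A,s_0]=\sum d_rN_r$. For every $k\geq0$,
\[
0=\tr\bigl([A,s_0]\,s_0^k\bigr)=d_{-k}\,\tr(N_{-k}s_0^k).
\]
The last trace is the sum of the weights of $s_0^k$. For $k=0,2,3,4,5,6,7$
it equals $8,-8,-16,-24,-18,-12,-6$ respectively. So seven of the nine
coefficients $d_r$ vanish, and $\dim K_{s_0}\leq2$.
\end{proof}

\begin{prop}\label{link}
$\mP(L)/\fS_9\sim(\mP(R)/\fS_9)\times\mP^1$.
\end{prop}

\begin{proof}
Since $\dim R$ is odd, $\ker\beta_A\neq0$ for every $A$. For $s\neq0$, the
space $K_s$ is the kernel of the linear map
\[
L\to(R/\mC s)^*,\qquad A\mapsto\beta_A(s,\,\cdot\,),
\]
so $\dim K_s\geq28-26=2$. Thus the sets
\[
U=\{[A]\mid\dim\ker\beta_A=1\}\subset\mP(L),\qquad
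U'=\{[s]\mid\dim K_s=2\}\subset\mP(R)
\]
are open. The spaces $K_s$ form an $\fS_9$-linearized vector bundle $\sK$ of
rank two on $U'$.

Consider the set of pairs $([A],[s])\in U\times U'$ with $[A,s]\in\Delta$.
It is open in the graph of the morphism $U\to\mP(R)$,
$[A]\mapsto\ker\beta_A$, and it is also open in $\mP(\sK)$. By
Lemma~\ref{example} it is not empty. So $\mP(L)$ is equivariantly birational
to $\mP(\sK)$.

The action of $\fS_9$ on $\mP(R)$ is faithful. Otherwise the alternating
group, which is perfect, would act trivially on $R$; but it is doubly
transitive, and so fixes no non-zero element of $R$. A faithful action of a
finite group on an irreducible variety is generically free, and
Lemma~\ref{noname} applies.
\end{proof}

\subsection{Lagrangian subspaces with a marked line}

Let $W=\mC^9\oplus\mC^9$, with the symplectic form
\[
\langle(x,y),(x',y')\rangle=x\cdot y'-y\cdot x' .
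\]
Let $G_0=(\SL_2)^9$, whose $i$-th factor acts on the coordinates
$(x_i,y_i)$, and let $G=G_0\rtimes\fS_9\subset\mathrm{Sp}(W)$. We denote by
$Y$ the Grassmannian of Lagrangian subspaces $\Lambda\subset W$ and by $\sU$
its tautological bundle. We have $\dim Y=45$, and $\sU$ has rank $9$.

The points of $\mP(W)$ with $(x_i,y_i)\neq(0,0)$ for all $i$ form a dense
orbit $O$, both for $G_0$ and for $G$. It contains $[\psi_0]$, where
$\psi_0=(\one,0)$. The stabilizer of $[\psi_0]$ in $G$ is
$H=H_0\rtimes\fS_9$, where $H_0$ consists of the maps
\[
h_{\lambda,d}\colon(x,y)\mapsto(\lambda x+\lambda^{-1}dy,\ \lambda^{-1}y)
\qquad(\lambda\in\mC^*,\ d\in\mC^9).
\]

Let $P\subset\mC^9$ be a subspace and $q$ a symmetric bilinear form on
$P^\perp$. Put
\[
\Lambda(P,q)=\{(x,y)\mid y\in P^\perp,\ x\cdot y'=q(y,y')
\text{ for all }y'\in P^\perp\}.
\]
As $q$ varies, these are exactly the Lagrangian subspaces which meet
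$\mC^9\oplus0$ in $P\oplus0$. They form a dense open cell in the irreducible
variety of Lagrangian subspaces containing $P\oplus0$. Substitution gives
\begin{equation}\label{action}
h_{\lambda,d}\,\Lambda(P,q)=\Lambda(P,\lambda^2q+q_d),
\qquad q_d(y,y')=\sum_id_iy_iy'_i .
\end{equation}

\begin{prop}\label{marked}
$\mP(\sU)/G\sim\mP(R)/\fS_9$.
\end{prop}

\begin{proof}
The variety $\mP(\sU)$ consists of the pairs $(\Lambda,[\psi])$ with
$\psi\in\Lambda$. By Lemma~\ref{slice}, applied to the projection to $O$,
its quotient by $G$ is birational to the quotient by $H$ of the variety of
Lagrangian subspaces containing $\psi_0$.

Take $P=\mC\one$, so that $P^\perp=V$. The open cell is then $\Sym(V)$, and
the forms $q_d$ make up $\Delta$. By \eqref{action} and \eqref{splitting},
the quotient of the cell by $H_0$ is $\mP(\Sym(V)/\Delta)=\mP(R)$, with the
natural action of $\fS_9$.
\end{proof}

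\subsection{The line marked by a vector of $V$}

We let $G$ act on $V$ through $\fS_9$. Let $V^o\subset V$ be the set of
vectors with pairwise distinct coordinates. For $z\in V^o$ put
$P_z=\mC\one+\mC z$. Then $\dim P_z^\perp=7$.

\begin{lem}\label{injective}
If $z\in V^o$ and $q_d$ vanishes on $P_z^\perp$, then $d=0$.
\end{lem}

\begin{proof}
A quadratic form vanishing on a subspace of codimension two has rank at most
four, so at most four of the $d_i$ are non-zero. A non-zero vector of $P_z$
has at most one zero coordinate, so any four coordinate functions are
linearly independent on $P_z^\perp$. Hence $d=0$.
\end{proof}

Let $\sQ_z$ be the space of symmetric bilinear forms on $P_z^\perp$ modulo
the forms $q_d$. By Lemma~\ref{injective}, these spaces form an
$\fS_9$-linearized vector bundle $\sQ$ of rank $28-9=19$ on $V^o$.

\begin{prop}\label{vector}
$(Y\times V)/G\sim\mP(\sQ)/\fS_9$.
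\end{prop}

\begin{proof}
A vector $z$ acts on $W$ by $z(x,y)=(zx,zy)$. This operator commutes with
$G_0$, and the form $\langle z\psi,\psi'\rangle$ is alternating. Its
restriction to a Lagrangian subspace $\Lambda$ has kernel
\[
\kappa(\Lambda,z)=\{\psi\in\Lambda\mid z\psi\in\Lambda\},
\]
which is non-zero because $\dim\Lambda=9$ is odd. So the pairs
$(\Lambda,z)\in Y\times V^o$ for which $\kappa(\Lambda,z)$ is a line
belonging to $O$ form an open set.

This set is not empty. Indeed, for $z\in V^o$ the vectors $\one,z,\dots,z^8$
form a basis of $\mC^9$. Let $P$ be the span of $\one,z,z^3,z^5,z^7$, and
let $\Lambda=P\oplus P^\perp$. Then
\[
\kappa(\Lambda,z)=\{x\in P\mid zx\in P\}\oplus(P+zP)^\perp=\mC\psi_0 .
\]

Now consider the $G$-variety
\[
J=\{(\Lambda,z,[\psi])\in Y\times V^o\times O\mid
\psi\in\Lambda,\ z\psi\in\Lambda\}.
\]
For $(z,[\psi])\in V^o\times O$, the vectors $\psi$ and $z\psi$ span an
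isotropic plane. So $J$ is a bundle of Lagrangian Grassmannians over
$V^o\times O$, and is irreducible. The projection $J\to Y\times V$ is an
isomorphism over the open set just described. Hence it is birational.

We apply Lemma~\ref{slice} to $J\to O$. The fiber over $[\psi_0]$ consists
of the pairs $(z,\Lambda)$ with $P_z\oplus0\subset\Lambda$, and the pairs
$(z,\Lambda(P_z,q))$ form a dense open subset of it. The group $H_0$ fixes
$z$ and acts on $q$ by \eqref{action}. The quotient of the fiber by $H_0$ is
therefore $\mP(\sQ)$, and its quotient by $H$ is $\mP(\sQ)/\fS_9$.
\end{proof}

To compare the last two propositions we need the stabilizer of a general
point of $Y$.

\begin{prop}\label{free}
The group $G/\{\pm1\}$ acts generically freely on $Y$.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{The stabilizer in $G_0$ of a general $\Lambda$ is
$\{\pm1\}$.}

Choose $z$ so that $(\Lambda,z)$ is general. By the proof of
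Proposition~\ref{vector}, after translating $\Lambda$ by an element of $G_0$
we may assume that $\kappa(\Lambda,z)=\mC\psi_0$ and
$\Lambda=\Lambda(P_z,q)$, where $q$ has non-zero class in $\sQ_z$. An
element of $G_0$ which fixes $\Lambda$ preserves $\kappa(\Lambda,z)$, so it
is some $h_{\lambda,d}$. By \eqref{action}, $q=\lambda^2q+q_d$. Passing to
$\sQ_z$ we get $\lambda^2=1$, and then $d=0$ by Lemma~\ref{injective}.

\smallskip\noindent
\textbf{Step 2.} \emph{The stabilizer in $G$ of a general $\Lambda$ lies in
$G_0$.}

The group $\fS_9=G/G_0$ acts on the field $\mC(Y)^{G_0}$. If $\sigma\in\fS_9$
acts non-trivially, then no element of $G_0\sigma$ fixes a general
$\Lambda$. So it suffices to prove that this action is faithful.

Suppose not. Then its kernel contains the alternating group, and in
particular $\sigma=(123)(456)(789)$. By Rosenlicht's theorem, a general
$\Lambda$ is fixed by some $g\in G_0\sigma$. Step 1 gives $g^3=\pm1$, and
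after replacing $g$ by $-g$ if necessary we have $g^3=1$.

The equation $g^3=1$ says that, for each of the three cycles of $\sigma$,
the product of the corresponding three elements of $\SL_2$ is the identity.
So these elements $g$ form a variety of dimension $18$. Each of them
permutes the nine coordinate planes of $W$ in cycles of length three, and
hence has three eigenspaces of dimension $6$. The eigenspace for $1$ is
symplectic, and the other two are isotropic and dual to each other. A
$g$-invariant Lagrangian subspace is thus the sum of a Lagrangian subspace
of the first eigenspace, a subspace of the second, and its annihilator in
the third. Such subspaces depend on at most $6+9=15$ parameters. Since
$18+15<45=\dim Y$, we have a contradiction.
\end{proof}

\section{The proof of rationality}\label{sec:proof}

\subsection{$\sS^-_{10}$ is birational to $\mP(L)/\fS_9$}

\begin{thm}\label{model}
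The residue matrix induces a birational map
$\sS^-_{10}\dashrightarrow\mP(L)/\fS_9$.
\end{thm}

\begin{proof}
By Proposition~\ref{dominant}, rational functions on $\Sk$ can be pulled
back to $\sF$. By Lemma~\ref{orbit}, the pull-backs of invariant functions
descend to $\sS^o$. We obtain a dominant rational map
\[
\sS^-_{10}\dashrightarrow\Sk/(T\rtimes\fS_9).
\]
Choose a dense invariant open subset of $\Sk$ whose orbits meet $\Sk^o$ and
are separated by rational invariants. Suppose that two spin curves have
their residue matrices in this subset and have the same image. By
Lemma~\ref{orbit} they admit framings with the same matrix in $\Sk^o$, so
they are isomorphic by Proposition~\ref{unique}. The map is therefore
generically injective, and hence birational.

A general $A\in\Sk$ has rank $8$, and its kernel is spanned by a vector with
no zero coordinate. The map $A\mapsto\ker A$ is equivariant if $g$ acts on
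$\mP^8$ by ${}^tg^{-1}$. The points of $\mP^8$ with no zero coordinate form
one orbit of $T\rtimes\fS_9$, and the stabilizer of $[\one]$ is
$\mC^*\times\fS_9$. The fiber over $[\one]$ is a dense open subset of $L$,
on which $\lambda\in\mC^*$ acts by $\lambda^2$. Lemma~\ref{slice} gives
$\Sk/(T\rtimes\fS_9)\sim\mP(L)/\fS_9$.
\end{proof}

\subsection{Rationality of $\mP(R)/\fS_9$}

\begin{thm}\label{specht}
The variety $\mP(R)/\fS_9$ is rational.
\end{thm}

\begin{proof}
Put $\overline G=G/\{\pm1\}$. The element $-1$ acts on the fibers of $\sU$
by $-1$. As $\sU$ has odd rank, it acts trivially on $\sU\otimes\det\sU$. So
$\mP(\sU)=\mP(\sU\otimes\det\sU)$ is the projectivization of a
$\overline G$-linearized vector bundle of rank $9$ on $Y$. The product
$Y\times V$ is a $\overline G$-linearized vector bundle of rank $8$ on $Y$.
By Proposition~\ref{free} and Lemma~\ref{noname},
\[
\mP(\sU)/G\ \sim\ (Y/G)\times\mP^8\ \sim\ (Y\times V)/G .
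\]
Propositions~\ref{marked} and~\ref{vector} now give
$\mP(R)/\fS_9\sim\mP(\sQ)/\fS_9$.

The group $\fS_9$ acts freely on $V^o$, so Lemma~\ref{noname} gives
$\mP(\sQ)/\fS_9\sim(V/\fS_9)\times\mP^{18}$. Finally, $\mC(V)^{\fS_9}$ is
freely generated by the elementary symmetric functions of degrees
$2,\dots,9$.
\end{proof}

\subsection{Rationality of $\sS^-_{10}$}

We can now prove Theorem~\ref{main}.

\begin{cor}
The moduli space $\sS^-_{10}$ is birational to $\mP^{27}$.
\end{cor}

\begin{proof}
Theorem~\ref{model}, Proposition~\ref{link} and Theorem~\ref{specht} give in
turn
\[
\sS^-_{10}\ \sim\ \mP(L)/\fS_9\ \sim\ (\mP(R)/\fS_9)\times\mP^1\ \sim\
\mP^{26}\times\mP^1 .\qedhere
\]
\end{proof}

\begin{rem}
Together with \cite{FV2} and \cite{FV3}, Theorem~\ref{main} shows that
$\sS^-_g$ is unirational for every $g\leq10$. In contrast, the even
component $\sS^+_{10}$ is of general type \cite{F}.
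\end{rem}

\end{document}
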